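\documentclass{amsart}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}

\newcommand{\dfn}[1]{\textbf{#1}}
\newcommand{\ty}{\nabla\mathrm{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Many intrinsically knotted graphs, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C10, Secondary 57M15, 57K10}
\keywords{spatial graphs, intrinsically knotted, triangle-Y move}

\begin{document}

\begin{abstract}
Goldberg, Mattman, and Naimi proved that there are at least 222 minor minimal intrinsically knotted graphs beyond the 41 known before them. We give a short proof, with no computer calculation, and obtain 327 in place of 222.
\end{abstract}

\maketitle

\section*{Introduction}

A graph is \dfn{intrinsically knotted} (IK) if each of its tame embeddings in $S^3$ has a nontrivially knotted cycle. The first example, $K_7$, is due to Conway and Gordon~\cite{cg}. An IK graph is \dfn{minor minimal} (MMIK) if none of its proper minors is IK. By the Graph Minor Theorem~\cite{rs} the number of MMIK graphs is finite, but only lower bounds for it are known. Until 2011 there were 41 examples, each with 21, 22, or 30 edges~\cite{KS,F,f2}. The main result of Goldberg, Mattman, and Naimi~\cite{GMN} is that there are at least 222 more.

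Their examples come from four families, generated by computer. They prove that one graph, $G_{9,28}$, is IK by a long case analysis of the links in nine subgraphs. This accounts for 101 of the examples, and for the rest they use the program of Miller and Naimi~\cite{mn}. Minimality is checked one minor at a time. Recently Mattman and Pavelescu~\cite{MP} extended the list to 3028 graphs. Their work also uses that program, and for many of their graphs minimality depends on an open question of Foisy.

We give a uniform proof of the bound in \cite{GMN}. Let $H$ be the graph on $\mathbb{Z}/7$ with \dfn{short} edges $\{i,i+1\}$ and \dfn{long} edges $\{i,i+2\}$. Then $G=G_{9,28}$ consists of $H$ and two nonadjacent vertices $a,b$, each joined to every vertex of $H$. Its complement is the disjoint union of a 7-cycle and an edge. So $G$ has 28 automorphisms, generated by the rotations, the reflection $i\mapsto -i$, and the exchange of $a$ with $b$. We write edges and cycles as strings of vertices. For an edge $e$ of $H$, we write $ae$ and $be$ for the triangles it forms with $a$ and $b$.

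A \dfn{$\ty$ move} replaces the three edges of a triangle by a new vertex joined to its three corners. A \dfn{packing} is a set $\cT$ of edge-disjoint triangles of $G$, and the \dfn{descendant} $G_\cT$ is the result of a $\ty$ move on each of them. We allow $\cT=\emptyset$. The long edges $\{i,i+2\}$ and $\{i+1,i+3\}$ are called \dfn{consecutive}. A packing is \dfn{admissible} if, for all consecutive long edges $e,f$, it contains neither the pair $ae,af$ nor the pair $be,bf$.

\begin{theorem}\label{main}
For every admissible packing $\cT$, the graph $G_\cT$ is MMIK. These graphs have 28 edges and fall into at least 327 isomorphism classes. In particular, there are more than 222 MMIK graphs besides the 41 of \cite{KS,F,f2}.
\end{theorem}

This recovers the bound of \cite{GMN} in full, but with a different list of graphs. Our list contains the 101 graphs mentioned above (Section~\ref{sec1151}). We neither use nor reprove the results of \cite{GMN} on their other 121 examples, or their census of the families. We also do not claim that our graphs are missing from the conditional list in \cite{MP}.

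We quote three standard facts. Throughout, two cycles of an embedded graph \dfn{link} if they are disjoint and have odd linking number.

\begin{lemma}\label{lemIL}\cite{cg,sa}
Every embedding of $K_6$ or of $K_{3,3,1}$ has two cycles that link.
\end{lemma}

\begin{lemma}\label{lemD4}\cite{F,ty}
Let $D_4$ be a 4-cycle with each edge doubled, and let $C_1,\dots,C_4$ be its 2-cycles in cyclic order. An embedding of $D_4$ in which $C_1$ links $C_3$ and $C_2$ links $C_4$ has a knotted cycle.
\end{lemma}

\begin{lemma}\label{lemTY}\cite{mrs}
A $\ty$ move on an IK graph produces an IK graph.
\end{lemma}

In Section~\ref{secIK} we show that $G$ is IK by comparing links through $a$ with links through $b$, as Foisy~\cite{F} did for $K_{3,3,1,1}$. Like the program of \cite{mn}, we restrict attention to induced cycles. One lemma then replaces nearly all of the case analysis.

In Section~\ref{secEmb} we embed $G$ so that only one cycle is knotted. The construction adapts the knotless embedding of a 2-apex graph~\cite{BBFFHL,OT} to a drawing with one crossing. Embeddings with a single knot were used for minimality in \cite{KS,GMN}. Here one such embedding serves for every minor of every graph in Theorem~\ref{main}, as we show in Section~\ref{secDesc}, where we also do the counting.

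We do not claim that admissibility is necessary.

\begin{ques}
For exactly which packings $\cT$ is $G_\cT$ MMIK?
\end{ques}

\section{$G_{9,28}$ is IK}\label{secIK}

We apply Lemma~\ref{lemD4} as follows. Suppose that, in an embedded graph, $C_1$ links $C_3$ and $C_2$ links $C_4$. If $C_i\cap C_{i+1}$ is a path, possibly a single vertex, we call it a \dfn{joint} for these two cycles (indices mod 4). If they are disjoint, a joint is a path between them whose interior avoids all four cycles. \emph{If the four pairs have mutually disjoint joints, the embedding has a knotted cycle.} Indeed, contracting the joints turns the four cycles into a subdivision of $D_4$ with the same linking numbers, and a knot there lifts to the original graph.

The induced cycles of $H$ are the seven triangles and seven \dfn{squares}
\[
t_i=(i-1,\,i,\,i+1),\qquad q_i=(i+1,\,i+3,\,i+4,\,i+6),
\]
as one reads off from the complementary 7-cycle. The square $q_0=1346$ meets $q_1,q_2,q_3$ in the paths $4$, $316$, $46$. The vertices outside $q_0$ induce the path $502$, whose edges are long. It follows that:
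\begin{itemize}
\item two distinct induced cycles either meet in a path or are disjoint triangles;
\item they cover all seven vertices only if they are $q_i$ and $q_{i+1}$ for some $i$;
\item every edge disjoint from a square is long.
\end{itemize}

Fix an embedding of $G$. An \dfn{$a$-pair} $(e,C)$ consists of an edge $e$ and an induced cycle $C$ of $H$ such that $ae$ links $C$. We define \dfn{$b$-pairs} in the same way.

\begin{lemma}\label{lemPairs}
The following hold for $a$-pairs, and likewise for $b$-pairs.
\begin{enumerate}
\item The long edge $\{i-1,i+1\}$ occurs in an even number of $a$-pairs, and their cycles are among $q_{i-1},q_{i+1},t_{i+3},t_{i+4}$.
\item If no long edge occurs in an $a$-pair, then one of the following is an $a$-pair:
\begin{gather*}
(12,345),\quad (12,456),\quad (56,123),\quad (56,234),\\
(34,560),\quad (34,601),\quad (34,012).
\end{gather*}
\end{enumerate}
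\end{lemma}

\begin{proof}
(1) These four are all the induced cycles disjoint from the edge, and their sum mod 2 is zero. For $i=0$ this reads $0235+0245+234+345=0$.

(2) The graph $H$ contains a subdivided $K_{3,3}$ with parts $\{2,3,6\}$ and $\{1,4,5\}$, whose branches are eight edges and the path $205$. Adding $a$ gives a subdivided $K_{3,3,1}$. By Lemma~\ref{lemIL}, the cycle formed by $a$ and some branch links the opposite cycle. By additivity of linking numbers, $ae$ links that opposite cycle for some edge $e$ of the branch. However we write the opposite cycle as a sum of induced cycles on subsets of its vertices, some summand forms an $a$-pair with $e$. So $e$ is short, and hence is $12$, $56$, or $34$. The respective opposite cycles are
\[
3465=345+456,\qquad 2134=123+234,\qquad 21650=560+601+012. \qedhere
\]
\end{proof}

\begin{lemma}\label{lemCompare}
Suppose the embedding has no knotted cycle. If $(e,C)$ is an $a$-pair and $(f,C')$ is a $b$-pair, then one of the following holds:
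\begin{enumerate}
\item $C=C'$;
\item $\{C,C'\}=\{q_i,q_{i+1}\}$ for some $i$;
\item $C$ and $C'$ are disjoint triangles, and no edge joins a vertex of $C\setminus f$ to a vertex of $C'\setminus e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose none holds. Let $U$ be the set of vertices of $H$ on neither $C$ nor $C'$, so that $1\le |U|\le 3$. We find joints for the cycles $ae$, $be'$, $C$, $C'$, where $e'=f$.

For $ae$ and $C'$, use $e\cap C'$ if it is nonempty. It is a path because $C'$ is induced. Otherwise use an edge from $a$ to $C'\setminus C$. For $bf$ and $C$, similarly use $f\cap C$, or else an edge from $b$ to $C\setminus C'$.

For $C$ and $C'$, use their intersection if they meet. If they do not, then $|U|=1$, so the previous two joints lie in $e$ and $f$. In that case use an edge from $C\setminus f$ to $C'\setminus e$.

For $ae$ and $bf$, use $e\cap f\subseteq U$ if it is nonempty. Otherwise $e$ and $f$ cannot both lie in $U$. By symmetry assume that $f$ meets $C$, so that $b$ is in no joint yet. If $e$ has a vertex $u\in U$, use the edge $ub$. If not, then $e$ lies in $C'$, so $a$ is in no joint either. Choose any $u\in U$, and use the edge $au$ if $u\in f$ and the path $aub$ otherwise.

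These four joints are disjoint, so there is a knotted cycle, a contradiction.
\end{proof}

\begin{prop}\label{propIK}
Every embedding of $G$ has a knotted cycle.
\end{prop}

\begin{proof}
Suppose some embedding has none. Let $\cA$ and $\cB$ be the sets of cycles occurring in $a$-pairs and in $b$-pairs. Both are nonempty by Lemma~\ref{lemPairs}(2).

\emph{Step 1: no square occurs.} If one does, then $\cA$ and $\cB$ both consist of squares, by Lemma~\ref{lemCompare}. The edges in all pairs are then long. By Lemma~\ref{lemPairs}(1), $\cA\supseteq\{q_{i-1},q_{i+1}\}$ for some $i$, and $|\cB|\ge2$. But Lemma~\ref{lemCompare} now gives $\cB\subseteq\{q_i\}$.

\emph{Step 2: up to symmetry, $a56$ links $123$.} Each triangle of $\cA$ is equal to or disjoint from each triangle of $\cB$. If two distinct members of $\cA$ meet, every member of $\cB$ must avoid both, and so $|\cB|=1$. Thus one of the two sets consists of mutually disjoint triangles. After relabeling, $\cA\subseteq\{123,456\}$. Since $t_{i+3}$ meets $t_{i+4}$, Lemma~\ref{lemPairs}(1) shows that no long edge occurs in an $a$-pair. By Lemma~\ref{lemPairs}(2), either $(56,123)$ or $(12,456)$ is an $a$-pair. The reflection exchanges these, so we may assume the first.

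\emph{Step 3: $b56$ also links $123$.} Apply Lemma~\ref{lemCompare} to the $a$-pair $(56,123)$. The triangles disjoint from $123$ are $456$ and $560$. As $4$ is adjacent to $2,3$, and $0$ is adjacent to $1,2$, the only possible $b$-pairs with a cycle other than $123$ are $(23,456)$ and $(12,560)$. By Lemma~\ref{lemPairs}(1), no long edge occurs in a $b$-pair. Of the pairs in Lemma~\ref{lemPairs}(2), only $(56,123)$ remains.

\emph{Step 4: there is a knot.} The vertices $a,b,4,5,6,0$, the edges among them, and the paths $a1b$ and $420$ form a subdivided $K_6$. By Lemma~\ref{lemIL} it has cycles $D,D'$ that link, and these divide the six vertices into two triples. Exchanging $a$ and $b$ if necessary, we may assume that neither triple is $\{a,5,6\}$. Then each of $D,D'$ meets $a56$ in a vertex or an edge, and each contains one of $b,4,0$.

The disjoint edges $b1$, $43$, $02$ avoid $a56$ and join $b,4,0$ to the triangle $123$. If $D$ misses $123$, one of these edges is a joint for $D$ and $123$. Otherwise the joint is the vertex $1$, and $b\in D$, or the vertex $2$, and $0\in D$. In every case the joint lies in one of the three edges whose first vertex is on $D$. The same holds for $D'$. Hence $D$, $a56$, $D'$, $123$ have disjoint joints, and there is a knotted cycle.
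\end{proof}

\section{An embedding of $G_{9,28}$}\label{secEmb}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,
  v/.style={circle,draw,fill=white,inner sep=1.5pt}]
\node[v] (v0) at (-2,0) {$0$};
\node[v] (v1) at (2,0) {$1$};
\node[v] (v2) at (1,2) {$2$};
\node[v] (v3) at (2,4) {$3$};
\node[v] (v4) at (0,3) {$4$};
\node[v] (v5) at (-2,4) {$5$};
\node[v] (v6) at (-1,2) {$6$};
\draw (v0)--(v1)--(v2) (v3)--(v4)--(v5) (v6)--(v0)--(v5);
\draw (v1)--(v3) (v2)--(v4)--(v6);
\draw[line width=1.6pt] (v1)--(v6)--(v5)--(v3)--(v2);
\fill[white] (0,1.3333) circle (0.15);
\draw[line width=1.6pt] (v2)--(v0);
\node at (0,0.95) {$c$};
\end{tikzpicture}
\caption{A drawing of $H$ whose only crossing, $c$, is between $02$ and $61$. The regions are $c01$, $c12$, $c60$, $c246$, $123$, $234$, $345$, $456$, $560$, and $0135$. The path $165320$ is in bold.}\label{figH}
\end{figure}

In $S^3=\mathbb{R}^3\cup\{\infty\}$, put $b$ at the origin and $a$ at $\infty$. By \dfn{height} we mean distance from $b$. Draw Figure~\ref{figH} on the unit sphere, where each $t_i$ bounds the triangular disk seen in the figure. Raise every point of the disk $012$ slightly, except those on its sides $01$ and $12$. This embeds $H$, with $02$ passing above $61$. Join each vertex of $H$ radially to $a$ and to $b$.

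\begin{lemma}\label{lemOne}
In this embedding, every cycle other than
\[
Z=(a,1,6,5,3,2,0,b,4)
\]
is unknotted.
\end{lemma}

\begin{proof}
Let $K$ be a cycle. We may change the heights along $K\cap H$ freely without changing the knot type, provided that $02$ stays above $61$ at $c$ when $K$ uses both. If the height can be given just one local maximum on $K$, then $K$ is a one-bridge knot and so is trivial. This is clearly possible unless $K$ uses both $02$ and $61$, so assume that it does.

As highest point choose $a$ if $a\in K$, and otherwise the point of $02$ at $c$. As lowest point choose $b$ if $b\in K$, and otherwise the point of $61$ at $c$. Both arcs of $K$ can be made to descend from the first point to the second, with one exception: $K$ contains $a$ and $b$, and one of its arcs from $a$ to $b$ traverses $61$ and later $02$.

In that case the part of this arc between its two visits to $c$ projects to a simple closed curve $\Lambda$ on the sphere. This curve contains exactly one end of $61$ and one end of $02$. The other two ends lie on the same side of $\Lambda$, which we call the outside. If no vertex of $K\cap H$ is inside, then the projection of $K$ misses the inside. A Reidemeister I move then removes the crossing, and $K$ is trivial as before.

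So suppose that some vertex of $K\cap H$ is inside. It is $3$, $4$, or $5$, and none of its neighbors in $H$ is outside. If it is $3$, then $\Lambda$ contains $1,2$ and avoids $0,3,6$. This forces $\Lambda=c12$, which has no vertex inside. If it is $5$, then similarly $\Lambda=c60$, which again has no vertex inside. Hence it is $4$. Then $\Lambda$ runs from $6$ to $2$ avoiding $0,1,4$, so $\Lambda=c6532$. Thus $K$ contains the path $165320$, directed from $a$ to $b$. It also contains $4$, which is adjacent to neither $1$ nor $0$. Therefore $K=Z$.
\end{proof}

Call the vertices and edges of $G_\cT$ \dfn{old} if they belong to $G$, and \dfn{new} otherwise.

\begin{lemma}\label{lemY}
If a packing $\cT$ contains neither $a61$ nor $b02$, then $G_\cT$ has an embedding in which every knotted cycle contains all the old vertices, and contains an old edge exactly when $Z$ does.
\end{lemma}

\begin{proof}
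Each $t_i$ already has a spanning disk. Span $ae$ and $be$ by sweeping $e$ radially to $a$ and to $b$. The only overlaps in the drawing are at $c$, along the part of $61$ below the disk $012$, along the part of $02$ above the disk $601$, and where the disk $012$ lies above the disk $601$. So, once we discard the disks of $a61$ and $b02$, the remaining disks have interiors disjoint from $G$ and from one another.

For each triangle of $\cT$, draw its Y in its disk. If a cycle of $G_\cT$ passes through a new vertex $v$ along $xvy$, push that path across the disk onto $xy$. Doing so at each new vertex gives an isotopy to a cycle of $G$ with the same old vertices and the same old edges. Now apply Lemma~\ref{lemOne}.
\end{proof}

\section{The descendants of $G_{9,28}$}\label{secDesc}

Propositions~\ref{propMM} and~\ref{propCount} below together prove Theorem~\ref{main}.

\subsection{Admissible descendants are MMIK}

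\begin{prop}\label{propMM}
If $\cT$ is admissible, then $G_\cT$ is MMIK.
\end{prop}

\begin{proof}
By Proposition~\ref{propIK} and Lemma~\ref{lemTY}, $G_\cT$ is IK. It is connected, so we need only find knotless embeddings of the deletion $G_\cT-e$ and the contraction $G_\cT/e$ for each edge $e$.

An admissible packing cannot meet both $\{a61,b02\}$ and $\{b61,a02\}$. Indeed, a triangle from the first set and one from the second either share an edge or form a forbidden pair. So Lemma~\ref{lemY} applies to every admissible packing, after exchanging $a$ and $b$ if necessary.

Now consider the sets of edges
\[
X=\{23,\ 35,\ a4,\ b4\},\qquad X'=\{34,\ 24,\ a3,\ b3\}.
\]
The cycle $Z$ contains all of $X$ and none of $X'$. Each set is preserved by the exchange of $a$ and $b$, and every edge of $G$ can be rotated into each set. Rotations preserve admissibility.

Let $e$ be an old edge. Relabel so that $e\in X$ and Lemma~\ref{lemY} applies. Every knotted cycle then contains $e$, so deleting $e$ leaves a knotless embedding. Next relabel so that $e\in X'$ and Lemma~\ref{lemY} applies. Every knotted cycle now contains both ends of $e$, but not $e$ itself. After $e$ is contracted, each cycle has the knot type of a cycle of $G_\cT$ that either contains $e$ or misses one of its ends. So this embedding of $G_\cT/e$ is knotless.

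Finally, let $e=vx$, where $v$ is the new vertex of $xyz\in\cT$. The packing $\cT'=\cT\setminus\{xyz\}$ is admissible. We have $G_\cT/e\cong G_{\cT'}-yz$, and $G_\cT-e$ is a subdivision of $G_{\cT'}-xy-xz$. Both have knotless embeddings by the previous paragraph.
\end{proof}

\subsection{Counting the descendants}

Zhou~\cite{Zh} describes $\ty$ descendants by sets of edge-disjoint triangles when the minimum degree is at least seven. Since $G$ has minimum degree six, we need a small extra argument.

\begin{lemma}\label{lemIso}
If $G_\cT\cong G_{\cT'}$, then some automorphism of $G$ carries $\cT$ to $\cT'$.
\end{lemma}

\begin{proof}
New vertices have degree three and only old neighbors. Each triangle of $\cT$ lowers the degrees of its corners by one. So an old vertex has degree at least four, unless it lies in $H$ and all six of its edges belong to triangles of $\cT$. In that case all its neighbors are new, and one of them is adjacent to $a$.

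Consequently, a vertex is old if and only if it has degree at least four, or is adjacent to a vertex of degree three that has a neighbor of degree at least four. An isomorphism therefore preserves the set of old vertices. We recover $\cT$ as the neighborhoods of the new vertices, and $G$ by restoring those triangles.
\end{proof}

\begin{prop}\label{propCount}
The admissible packings give at least 327 pairwise nonisomorphic graphs.
\end{prop}

\begin{proof}
Call two edges of $H$ \dfn{partners} if they are disjoint and are not consecutive long edges. Call a set of edges \dfn{small} if it is empty, a single edge, or a pair of partners. For small sets $M,N$ with no edge in common,
\[
\cT(M,N)=\{ae: e\in M\}\cup\{be: e\in N\}
\]
is an admissible packing.

Suppose a subgraph $F$ of $H$ has $m$ edges and $p$ pairs of partners, and that the edge $e$ has $d_e$ partners in $F$. The number of such ordered pairs $(M,N)$ in $F$ is
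\begin{equation}\label{eqCount}
(1+m+p)^2-\sum_e(1+d_e)^2+p.
\end{equation}
Here the sum counts each pair of small sets once for every shared edge, and exactly $p$ pairs share two edges.

First take $F=H$. A short edge has seven partners and a long edge has five, so $m=14$ and $p=42$. Formula~\eqref{eqCount} gives
\[
57^2-7\cdot 8^2-7\cdot 6^2+42=2591
\]
packings. As $G$ has 28 automorphisms, Lemma~\ref{lemIso} yields at least $\lceil 2591/28\rceil=93$ graphs.

Next let $F$ be $H$ without the three edges of $t_0=601$. The numbers of partners are as follows.
\[
\begin{array}{c|cccccc}
e & 12,\,56 & 02,\,05 & 13,\,46 & 23,\,45 & 34 & 24,\,35\\ \hline
d_e & 6 & 5 & 4 & 4 & 4 & 2
\end{array}
\]
So $m=11$ and $p=23$, and \eqref{eqCount} gives $35^2-313+23=935$ admissible packings $\cT(M,N)\cup\{t_0\}$. An automorphism carrying one of these to another must preserve $t_0$, and only four automorphisms do so. We obtain at least $\lceil 935/4\rceil=234$ graphs.

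Packings of the second kind contain a triangle of $H$, and those of the first kind do not. By Lemma~\ref{lemIso}, the total is at least $93+234=327$.
\end{proof}

\subsection{Cousin 1151}\label{sec1151}

We end by locating the 101 graphs of \cite{GMN} in our list. They are the descendants of $G$ from which the graph called Cousin 1151 can be reached by zero or more $\ty$ moves. In the edge list of \cite[Section 4.2]{GMN}, rename $j\in\{1,\dots,7\}$ as $3j \bmod 7$, and rename $8,9$ as $a,b$. Cousin 1151 becomes $G_\cT$ with
\[
\cT=\{123,\ 345,\ 560,\ a61,\ a24,\ b46,\ b01\}.
\]
This packing is admissible, and hence so are its subsets. By Lemma~\ref{lemIso}, each of the 101 graphs comes from such a subset, so Theorem~\ref{main} covers all of them.

\end{document}
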